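# Exponentially short memory of semiclassical dynamics and the effective one-step propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Van Vleck–Gutzwiller propagator for smooth, caustic-free, chaotic kicked maps with any number of degrees of freedom. We prove that at all times it is given, up to a time-independent factor, by powers of a single matrix of the same size as the quantum propagator. The error in operator norm is of order $\hbar$ and decays at any rate below the smallest classical expansion rate. An example shows that neither the order in $\hbar$ nor the rate can be improved. For one degree of freedom, a quantization time independent of $\hbar$ gives the full sum over classical paths at the Heisenberg time to any fixed accuracy, in polynomial time.

## I. Introduction

The semiclassical propagator $A_t$ of a chaotic system is a sum over exponentially many classical paths [1]. Unlike the quantum propagator $U^t$, it is not multiplicative. It is therefore unclear from its definition whether it has a spectrum of its own, or whether it can be evaluated at long times.

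Kaplan [2] studied these questions for kicked maps with one degree of freedom. From power counting and numerical data he proposed the factorization
$$A_t=D_\star^t(1+\epsilon_\star+\epsilon_t),\tag{1}$$
where $\epsilon_\star$ is of order $\hbar$ and $\epsilon_t$ decays exponentially. The effective one-step propagator $D_\star$ is the limit of $D_T=A_TA_{T-1}^{-1}$ as the quantization time $T$ grows. He later proposed $\hbar^2e^{-\lambda T}$ for the squared Hilbert–Schmidt distance between $D_T$ and $D_\star$, with $\lambda$ the Lyapunov exponent [3]. Neither paper proves these statements.

Multiplicative formulations are known for the baker's map [4], and for periodic orbit sums once the tangent dynamics is included [5]. The closest rigorous work is that of Faure and Tsujii [6]. For general symplectic Anosov maps they extract a finite-rank operator from the prequantum transfer operator. It describes correlation functions and Gutzwiller traces with exponentially small remainders, and agrees with a Toeplitz quantization up to an error that vanishes with $\hbar$. Faure [7] has recently obtained a related wave group for spherical means of Anosov geodesic flows. These works do not give Eq. (1) for the Van Vleck matrices. In particular, they do not give the factor $\hbar$ in the remainder, which is what permits a fixed quantization time at the Heisenberg time.

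Here we prove Eq. (1) in operator norm, for the whole family of Ref. [2] and its extension to any dimension, without assuming analyticity or weak nonlinearity. For every $\lambda'<\lambda$ we obtain $\|D_T-D_\star\|\le C\hbar e^{-\lambda'T}$. This is twice the exponent proposed in Ref. [3], and we show that it is optimal for this family.

The proof writes $A_t$ exactly as a matrix element of the quantum map coupled to an auxiliary system. We borrow the slope variable of Refs. [5,6], the Fourier representation of the equations of motion [8], and anisotropic norms [6,9]. We also use perturbation theory on a scale of spaces [10] and the discrete memory kernel of the transfer tensor method [11].

Section II shows that the semiclassical dynamics has an exponentially short memory. Section III derives Eq. (1) and its consequences at the Heisenberg time. Section IV tests the bounds analytically on the map used in Ref. [2].

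## II. Theoretical analysis

### A. Chaotic kicked maps on a torus

Let $W_0,W_1$ be smooth real functions on $\mathbb R^d$. Each is the sum of a $\mathbb Z^d$-periodic function and a form $\frac12u\cdot S_ju$, with $S_j$ an integer symmetric matrix. We assume
$$0<a\le W_j''\le b .$$
The map $f$ of the torus is
$$p'=p+\nabla W_0(q),\qquad q'=q+\nabla W_1(p').$$
For $d=1$ this is the family of Ref. [2].

We work with half steps. Put $W_j=W_{j\bmod 2}$, $\sigma_j=(-1)^j$, $u_{2t}=q_t$ and $u_{2t-1}=p_t$. An orbit obeys $u_{j+1}=u_{j-1}+\nabla W_j(u_j)$ modulo $\mathbb Z^d$. The linearized half step acts on $z=(\alpha,\beta)$ by
$$P_Bz=(\beta,\alpha+B\beta),\qquad B=B_j=W_j''(u_j).$$
The form $Q(z)=\alpha\cdot\beta+\frac a3(|\beta|^2-|\alpha|^2)$ satisfies
$$Q(P_Bz)\ge Q(z)+\tfrac a3|z|^2.\tag{2}$$
Thus $f$ is Anosov. Let $\lambda>0$ be the supremum of the $\lambda'$ such that $|Df^tz|\ge ce^{\lambda't}|z|$, uniformly over all orbits, all $t\ge 0$ and all $z$ with $Q(z)\ge0$. This is the smallest uniform expansion rate along the unstable directions.

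Let $N$ be even and $\hbar=1/2\pi N$. The quantum space $\mathcal H$ consists of functions on the grid $(N^{-1}\mathbb Z/\mathbb Z)^d$. The quantum map is $U=U_1U_0$, with unitary half steps
$$U_j(u',u)=N^{-d/2}e^{i\sigma_j[W_j(u)-u\cdot u']/\hbar}.$$
We use the position basis. Exchanging $W_0$ and $W_1$ and taking complex conjugates gives the momentum basis. All operator norms below are the usual ones.

We need Egorov's theorem at fixed time [12] in the following form. Let $F(y_j,\dots,y_l)$ be smooth and periodic, possibly operator valued. Let $\mathrm{Op}(F)$ be the path sum for $U_l\cdots U_j$ with each path weighted by $F$. Then, as $N\to\infty$,
$$\mathrm{Op}(F)=(\hat F+o(1))\,U_l\cdots U_j.\tag{3}$$
Here $\hat F$ is the anti-Wick quantization of the values of $F$ on orbit segments, regarded as a function of the final point. To get Eq. (3), apply Egorov's theorem to each Fourier mode of $F$ and sum the absolutely convergent series. The norm of $\hat F$ is at most the supremum of its symbol, and for a continuous scalar symbol it tends to that supremum.

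### B. Semiclassical dynamics and its memory

Fix grid points $u_0,u_{2t}$. Consider the action
$$\Phi(u)=\sum_{j=0}^{2t-1}\sigma_j[W_j(u_j)-u_j\cdot u_{j+1}]$$
as a function of $u=(u_1,\dots,u_{2t-1})\in\mathbb R^n$, where $n=(2t-1)d$. Its Hessian is
$$(Hx)_j=\sigma_j(B_jx_j+x_{j-1}-x_{j+1}),\tag{4}$$
with $x_0=x_{2t}=0$. Since $\sum_j\sigma_jx_j\cdot(Hx)_j\ge a|x|^2$, the map $\nabla\Phi$ is a diffeomorphism and $|Hx|\ge a|x|$.

Poisson summation and stationary phase, applied to $U^t$, give the Van Vleck–Gutzwiller matrix
$$A_t(u_{2t},u_0)=\frac{e^{-i\pi d/4}}{N^{d/2}}\sum_u\frac{e^{i[\Phi(u)-u\cdot\nabla\Phi(u)]/\hbar}}{|\det H(u)|^{1/2}}.\tag{5}$$
The sum is over $u\in\mathbb R^n/\mathbb Z^n$ with $\nabla\Phi(u)\in\mathbb Z^n$, that is, over all classical paths on the torus. An integer shift of $u$ changes the bracket by an element of $N^{-1}\mathbb Z$, so each term is well defined. We set $A_0=1$.

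Define the memory kernel $\Sigma_m$ recursively by
$$A_t=\sum_{m=1}^t\Sigma_mA_{t-m}.\tag{6}$$
A multiplicative dynamics has $\Sigma_m=0$ for $m\ge2$.

**Theorem 1.** *Let $e^{-\lambda}<\theta<1$. There are $C,N_0$ such that, for all even $N\ge N_0$,*
$$\|\Sigma_1-U\|\le C\hbar,\qquad \|\Sigma_m\|\le C\hbar\,\theta^m\quad(m\ge2).$$

The proof occupies the rest of this section.

### C. Linearized chains

For an interval $I=[j,l]$ and matrices $a\le B_m\le b$, let $H_I$ be the matrix (4) restricted to $I$. Put
$$g_+=\sigma_l(H_I^{-1})_{ll},\qquad g_-=\sigma_j(H_I^{-1})_{jj},\qquad \gamma=(H_I^{-1})_{lj}.$$
Elimination from the right end gives the pivots $\sigma_m(B_m+s_m)$, where $s_l=0$ and $s_{m-1}=(B_m+s_m)^{-1}$. Hence
$$|\det H_I|=\prod_m\det(B_m+s_m),\qquad \mathrm{sgn}\,H_I=d\sum_m\sigma_m,\qquad g_-=s_{j-1}.\tag{7}$$
Elimination from the left treats $g_+$ in the same way, and $(b+1/a)^{-1}\le g_\pm\le1/a$.

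Let $\Omega$ be the convex set of complex symmetric matrices with $\mathrm{Re}\,s>-a/2$ and $\|s\|<3/a$. Adding $s\in\Omega$ to $B_l$ multiplies $\det H_I$ by $\det(1+g_+s)$. By the Woodbury formula it changes $g_-$ to
$$g_-(s)=g_--\sigma_j\sigma_l\,\gamma^Ts(1+g_+s)^{-1}\gamma=g_-+O(\|\gamma\|^2).\tag{8}$$
Extending $I$ to the right amounts to adding such an $s$, so it changes $g_-$ by $O(\|\gamma\|^2)$. Likewise, extending $I$ to the left changes $g_+$ by $O(\|\gamma\|^2)$.

If the $B_m$ come from an orbit, then for any $\vartheta>e^{-\lambda/2}$,
$$\|\gamma\|\le C\vartheta^{|I|}.\tag{9}$$
Indeed, a linearized orbit with $\xi_{j-1}=0$ has $\xi_j=\sigma_l\gamma^T\xi_{l+1}$ and $\xi_l=g_+\xi_{l+1}$. Since $Q(0,\xi_j)\ge0$, the definition of $\lambda$ applies.

### D. The auxiliary system

Let $\mathcal E$ be the Hilbert space of square integrable holomorphic functions on $\Omega$. For $a\le B\le b$, define
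$$E(B)h(s)=\det(s+B)^{1/2}\,h\big((s+B)^{-1}\big),$$
taking the root that is positive at $s=0$. The matrix $(s+B)^{-1}$ has nonnegative real part and norm at most $2/a$, so it stays in a compact subset of $\Omega$. By Cauchy's estimates, $E(B)$ is bounded and depends smoothly on $B$ in norm.

For a real parameter $|\eta|\le1$, put
$$\phi_j(y,x)=\int_0^1\tau\,x\cdot W_j''(y-\tau\eta x)\,x\,d\tau.$$
With $u=y-\eta x$ we have
$$\eta^2\phi_j=W_j(y)-W_j(u)-(y-u)\cdot\nabla W_j(u),\qquad \nabla_x\phi_j=W_j''(u)\,x.\tag{10}$$
All $x$-derivatives of $\phi_j$ of positive order are $O(\langle x\rangle)$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. On $\mathcal E$-valued tempered distributions, define
$$M_j(y)h(x')=\frac{e^{i\pi d\sigma_j/4}}{(2\pi)^{d/2}}\int e^{i\sigma_j[x\cdot x'-\phi_j(y,x)]}E\big(W_j''(y-\eta x)\big)h(x)\,dx.$$
This operator is periodic in $y$. Let $e$ be the constant function $1$ of $(x,s)$, and let $e^*h=h(0,0)$.

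We now choose norms. There is a Lipschitz function $\ell$, positively homogeneous of degree one, such that
$$\ell(P_Bz)\ge\ell(z)+c|z|,\qquad \ell(0,\beta)>0>\ell(\alpha,0)\quad(\alpha,\beta\neq0),$$
for some $c>0$ and all $a\le B\le b$. By Eq. (2) and compactness, $\mathrm{sgn}(Q)|Q|^{1/2}$ satisfies these inequalities. They survive, with a smaller $c$, if we smooth this function slightly on the unit sphere.

For large $r$ and $0\le k\le6$, set
$$\omega_k(z)=\langle z\rangle^ke^{-r\,\mathrm{arsinh}\,\ell(z)}.$$
These weights are temperate: $\omega_k(z')\le C\langle z-z'\rangle^{2r+6}\omega_k(z)$. For $\sigma=\pm1$, introduce the wave packets and their transform,
$$\varphi_z^\sigma(x)=\pi^{-d/4}e^{-i\sigma\alpha\cdot x-|x-\beta|^2/2},\qquad \mathcal Bh(z)=(2\pi)^{-d/2}\langle\varphi_z^\sigma,h\rangle.$$
The transform is an $L^2$ isometry. Let $\mathcal K_k^\sigma$ be the Hilbert space with norm $\|\omega_k\mathcal Bh\|_{L^2}$. We regard $M_j$ as a map from sign $\sigma_j$ to sign $-\sigma_j$, and usually omit the sign. Two facts will be used.

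(i) Suppose a function and all its derivatives are $O(\langle x\rangle^l)$. Multiplication by it has wave packet kernel $O(\langle z\rangle^l\langle z-z'\rangle^{-\infty})$, so by Schur's test it maps $\mathcal K_{k+l}$ to $\mathcal K_k$. The constant function shows that $\mathcal B^*$ is bounded from the weighted $L^2$ space to $\mathcal K_k$. Hence $\Pi_R=\mathcal B^*1_{|z|\le R}\mathcal B$ tends strongly to $1$, and Schwartz functions are dense.

(ii) We have $|\mathcal Be|\propto e^{-|\alpha|^2/2}$ and $|\varphi_z(0)|\propto e^{-|\beta|^2/2}$. By the signs of $\ell$ on the axes, $e\in\mathcal K_k$ and $e^*$ is bounded on $\mathcal K_k$ once $r>6+d/2$. Moreover $\Pi_Re\to e$ and $e^*\Pi_R\to e^*$ in norm.

**Lemma 1.** *Given $\kappa>0$, there are $r,R,R'$ such that $X=M_j(y)$ and $X=M_j(y)-ee^*$ are bounded on $\mathcal K_k$ and satisfy*
$$\|X-\Pi_{R'}X\Pi_R\|\le\kappa .$$
*For $l=1,2$ and $k+3l\le6$, the derivative $\partial_\eta^lM_j(y)$ is bounded from $\mathcal K_{k+3l}$ to $\mathcal K_k$. All bounds are uniform in $y$ and $\eta$.*

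*Proof.* Up to a constant and a phase, the kernel of $\mathcal BM_j\mathcal B^*$ at $(z',z)$ is
$$\int e^{i\sigma_j[(\beta'-\alpha)\cdot x-\phi_j]}\,e^{-|x-\alpha'|^2/2-|x-\beta|^2/2}\,E\big(W_j''(y-\eta x)\big)\,dx .$$
Fix a small $\delta>0$. Call $(z',z)$ allowed if $|z'-P_Bz|\le\delta|z|$ for some $a\le B\le b$.

For any other pair, $|z'-P_Bz|\ge\delta'\varrho$ for all such $B$, where $\varrho=|z|+|z'|$. The Gaussians make the integral negligible unless $x$ is within a small multiple of $\varrho$ of both $\beta$ and $\alpha'$. There, by Eq. (10), the gradient of the phase has length at least $\delta'\varrho/2$, and its higher derivatives are $O(\varrho)$. Integration by parts shows that the kernel is $O(\varrho^{-\infty})$.

An allowed pair with $|z|\ge1$ has $|z'|\asymp|z|$ and $\ell(z')\ge\ell(z)+c|z|/2$. Thus
$$\omega_k(z')\le C_1e^{-c_1r}\omega_k(z),$$
with $c_1,C_1>0$ independent of $r$.

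Split phase space into the sets $\Lambda_\nu=\{e^{-\nu-1}<\omega_k\le e^{-\nu}\}$, $\nu\in\mathbb Z$. The unweighted norm of $\mathcal BM_j\mathcal B^*$ is at most $C_E=\sup_B\|E(B)\|$. For fixed $m$, the blocks $\Lambda_\nu\to\Lambda_{\nu+m}$ form an orthogonal sum of weighted norm at most $C_Ee^{1-m}$.

Allowed pairs with $|z|\ge1$ occur only for $m>c_1r-\log C_1-1$. We choose $r$ so that the sum of these blocks has norm below $\kappa/4$. The remaining blocks, restricted to $|z|>R\ge1$, have a rapidly decreasing kernel, and their total norm tends to zero as $R\to\infty$. Hence $\|M_j(1-\Pi_R)\|\le\kappa/3$ for large $R$.

For $|z|\le R$ the kernel decreases rapidly in $z'$. So $M_j\Pi_R$ is bounded, and $(1-\Pi_{R'})M_j\Pi_R\to0$ as $R'\to\infty$. Fact (ii) handles the term $ee^*$.

The same argument applies with $E$ replaced by the identity. The derivative $\partial_\eta^lM_j$ is that operator composed with a multiplier whose $x$-derivatives are all $O(\langle x\rangle^{3l})$. Fact (i) completes the proof. ∎

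### E. An exact multiplicative form

On $\mathcal H\otimes\mathcal K_k$, define $\mathcal T_j=(U_j\otimes1)M_j(\hat y)$. Here $M_j(\hat y)$ acts as $M_j(y)$ on the component at the grid point $y$. Since $U_j$ is unitary, the bounds of Lemma 1 pass to $\mathcal T_j$ uniformly in $N$.

**Lemma 2.** *For $\eta=\sqrt\hbar$ and every $t\ge1$,*
$$A_t=e^*\,\mathcal T_{2t-1}\cdots\mathcal T_1\,e\;U_0.\tag{11}$$

*Proof.* The right side is $\mathrm{Op}(F_t)$, with $F_t(y)=e^*M_{2t-1}(y_{2t-1})\cdots M_1(y_1)e$. By Eq. (7), the product of the operators $E$ gives the square root of the determinant. Thus
$$F_t(y)=\frac{e^{-i\pi d/4}}{(2\pi)^{n/2}}\int e^{-i\Psi}\,|\det H(y-\eta x)|^{1/2}\,dx,\qquad \Psi=\sum_{j=1}^{2t-1}\sigma_j[\phi_j(y_j,x_j)-x_j\cdot x_{j+1}].\tag{12}$$
The integral is oscillatory, with $|\nabla\Psi|=|H(y-\eta x)x|\ge a|x|$ and higher derivatives $O(\langle x\rangle)$. Its pieces in distant unit cells therefore decrease rapidly. It equals the operator product because large smooth cutoffs in the $x_j$ tend strongly to $1$, by fact (i).

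Put $u=y-\eta x$. Equation (10) gives $\Phi(y)-\hbar\Psi=\Phi(u)+(y-u)\cdot\nabla\Phi(u)$. The matrix element of $\mathrm{Op}(F_t)$ is therefore
$$\frac{e^{-i\pi d/4}}{N^{d/2}}\sum_{y\in(N^{-1}\mathbb Z/\mathbb Z)^n}\int e^{i[\Phi(u)+(y-u)\cdot\nabla\Phi(u)]/\hbar}\,|\det H(u)|^{1/2}\,du .$$
Insert a smooth partition of unity $\sum_{\nu\in\mathbb Z^n}\chi(u+\nu)=1$, with $\chi$ compactly supported. The integrand is invariant under a common integer shift of $y$ and $u$. We may thus keep only $\chi(u)$ and sum over all $y\in N^{-1}\mathbb Z^n$.

Change variables to $\xi=\nabla\Phi(u)$. The sum becomes $\sum_y\int e^{2\pi iNy\cdot\xi}G(\xi)\,d\xi$, where
$$G=\chi(u)\,|\det H(u)|^{-1/2}e^{i[\Phi(u)-u\cdot\xi]/\hbar}$$
is smooth and compactly supported. Poisson's formula gives $\sum_{\xi\in\mathbb Z^n}G(\xi)$, which is Eq. (5). ∎

Put $\tilde M_j=M_j-ee^*$ for even $j$ and $\tilde M_j=M_j$ for odd $j$, and define $\tilde{\mathcal T}_j$ accordingly. In Eq. (11), write each even factor as $\tilde{\mathcal T}_j+U_j\otimes ee^*$ and sort the terms by the last occurrence of $ee^*$. This produces Eq. (6), with
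$$\Sigma_m=e^*\,\tilde{\mathcal T}_{2m-1}\cdots\tilde{\mathcal T}_1\,e\;U_0.\tag{13}$$
From now on we let $\eta$ vary in $[-\sqrt\hbar,\sqrt\hbar]$, keeping the $U_j$ fixed. A subscript $I$ denotes the ordered product over an interval.

### F. Decay of the memory

**Lemma 3.** *Let $e^{-\lambda}<\theta<1$. There are $r,C,N_0$ such that $\|\tilde{\mathcal T}_I\|\le C\theta^{|I|/2}$ on $\mathcal H\otimes\mathcal K_k$, for all $I$, all $0\le k\le6$, all $|\eta|\le\sqrt\hbar$ and all $N\ge N_0$.*

*Proof.* Choose $e^{-\lambda/2}<\vartheta<\theta^{1/2}$ and apply Lemma 1 with $\kappa=\vartheta/2$.

*Step 1: $\eta=0$, along an orbit.* Let $I=[j,l]$, and write $h(x)=(2\pi)^{-d/2}\int e^{-i\sigma_jx\cdot\xi}\check h(\xi)\,d\xi$. All integrals are now Gaussian. By Eqs. (7) and (8), their determinant cancels the factor $|\det H_I|^{1/2}$ from the operators $E$, and
$$M_Ih(x,s)=\frac{\det(1+g_+s)^{1/2}}{(2\pi)^{d/2}}\int e^{\frac i2\sigma_lx\cdot g_+x+\frac i2\sigma_j\xi\cdot g_-\xi-i\sigma_j\sigma_lx\cdot\gamma\xi}\,\check h\big(\xi,g_-(s)\big)\,d\xi.\tag{14}$$
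In particular,
$$v:=M_Ie=\det(1+g_+s)^{1/2}e^{\frac i2\sigma_lx\cdot g_+x},$$
$$v^*h:=e^*M_Ih=(2\pi)^{-d/2}\int e^{\frac i2\sigma_j\xi\cdot g_-\xi}\,\check h(\xi,g_-)\,d\xi,$$
and $e^*M_Ie=1$.

In this step, all estimates refer to matrix elements between wave packets with $|z|,|z'|\le\max(R,R')$, viewed as operators on $\mathcal E$. In this sense $v$ and $v^*$ are Lipschitz functions of $g_+$ and $g_-$. Equations (8), (9) and (14) give
$$M_I=vv^*+O(\vartheta^{|I|}).$$

Let $j_1<\dots<j_m$ be the even indices of $I$. If there are none, then $|I|=1$ and the bound (15) below is trivial. Put $v_i=M_{(j_i,l]}e$ and $v_i^*=e^*M_{[j,j_i)}$. By Sec. II C,
$$v_i-v=O(\vartheta^{2(l-j_i)}),\qquad v_i^*-v^*=O(\vartheta^{2(j_i-j)}).$$

Expand $\tilde M_I$ in the insertions of $-ee^*$. Each segment between two insertions contributes the factor $1$. For fixed first and last insertions, the alternating sum over the intermediate ones vanishes, unless the two coincide or are adjacent. Hence
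$$\tilde M_I=M_I-v_mv_m^*-\sum_{i<m}(v_i-v_{i+1})v_i^*.$$
Replacing every $v_i^*$ by $v^*$ costs $O(|I|\vartheta^{2|I|})$. The subtracted terms then telescope to $v_1v^*=vv^*+O(\vartheta^{2|I|})$. Therefore
$$\langle\varphi_{z'},\tilde M_I\varphi_z\rangle=O(\vartheta^{|I|}).\tag{15}$$

*Step 2: fixed $I$, as $N\to\infty$.* By the derivative bound in Lemma 1, $\langle\varphi_{z'},\tilde{\mathcal T}_I\varphi_z\rangle$ is within $O(\sqrt\hbar)$ of its value at $\eta=0$. That value is $\mathrm{Op}(F)$, where $F$ is the left side of Eq. (15). By Eq. (14), $F$ is smooth and periodic in $y$.

Apply Eqs. (3) and (15), and integrate over the bounded set of $(z,z')$ using Fatou's lemma. This gives
$$\limsup_{N\to\infty}\,\sup_\eta\,\|\Pi_R\tilde{\mathcal T}_I\Pi_{R'}\|\le C\vartheta^{|I|},\tag{16}$$
with $C$ independent of $I$.

*Step 3: removal of the cutoffs.* Write $\tilde{\mathcal T}_j=\mathcal X_j+\mathcal Y_j$, where $\mathcal X_j=\Pi_{R'}\tilde{\mathcal T}_j\Pi_R$ and $\|\mathcal Y_j\|\le\kappa$. Expand a product of length $L$ and group the terms by their first and last $\mathcal X$. The factors between these two sum back to a product of operators $\tilde{\mathcal T}$, of some length $m$, to which Eq. (16) applies. Adding the terms with at most one $\mathcal X$, we obtain
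$$\limsup_{N\to\infty}\,\sup_\eta\,\|\tilde{\mathcal T}_I\|\le CL\kappa^{L-1}+C\sum_{m=0}^{L-2}(L-m)\kappa^{L-m-2}\vartheta^m\le C'\vartheta^L .$$
Fix $L$ with $C'\vartheta^L<\theta^{L/2}$. For large $N$, every block of length $L$ then has norm at most $\theta^{L/2}$. Splitting an arbitrary interval into such blocks proves the lemma. ∎

*Proof of Theorem 1.* Regard Eq. (13) as a function $\Sigma_m(\eta)$. At $\eta=0$ we have $e^*M_Ie=1$, so the right side of Eq. (11) is $U^t$. Thus $\Sigma_1(0)=U$, and $\Sigma_m(0)=0$ for $m\ge2$.

The reflection $x\mapsto-x$ changes $\eta$ to $-\eta$ in $M_j$, and it fixes $e$ and $e^*$. Hence $\Sigma_m(\eta)$ is even.

Each $M_j$ is smooth in $\eta$ on Schwartz functions. By Lemma 1 and density, it is strongly $C^l$ from $\mathcal K_{k+3l}$ to $\mathcal K_k$ for $l\le2$. Leibniz's rule expresses $\partial_\eta^2\Sigma_m$ as a sum of $O(m^2)$ products, each with at most two differentiated factors.

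We start with $e\in\mathcal K_6$, lower the index by three for each derivative, and finish with $e^*$ on $\mathcal K_0$. Lemma 3, with some $\theta_0<\theta$, bounds the undifferentiated segments. Taylor's formula now gives
$$\|\Sigma_m(\sqrt\hbar)-\Sigma_m(0)\|\le C\hbar\,m^2\theta_0^m\le C'\hbar\,\theta^m.\qquad∎$$

## III. The effective one-step propagator

### A. Factorization at all times

**Theorem 2.** *Let $e^{-\lambda}<\theta<1$. For all large even $N$, every $A_t$ is invertible, and Eq. (1) holds for all $t\ge0$ with $N^d\times N^d$ matrices satisfying*
$$\|D_\star-U\|+\|\epsilon_\star\|\le C\hbar,\qquad \|\epsilon_t\|+\|D_\star^t\epsilon_t\|\le C\hbar\,\theta^t .$$
*Moreover, for all $T\ge1$,*
$$\|D_T-D_\star\|\le C\hbar\,\theta^T.\tag{17}$$
*The constant is independent of $N$, $t$ and $T$.*

*Proof.* Take $e^{-\lambda}<\theta_0<\theta_1<\theta$ and use Theorem 1 with $\theta_0$. On a small fixed ball about $U$, consider the map
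$$D\mapsto\Sigma_1+\sum_{m\ge2}\Sigma_mD^{1-m}.$$
It has Lipschitz constant $O(\hbar)$ and takes values within $O(\hbar)$ of $U$. Let $D_\star$ be its fixed point. Then $\|D_\star^{\pm1}\|\le1+C\hbar$.

Put $J_l=\sum_{m>l}\Sigma_mD_\star^{l-m}$. We have $J_0=1$, and for $l\ge1$,
$$J_l-J_{l-1}D_\star=-\Sigma_l,\qquad \|J_l\|\le C\hbar\,\theta_0^l .$$
With $J(\zeta)=\sum_lJ_l\zeta^l$, this says that $1-\sum_m\Sigma_m\zeta^m=J(\zeta)(1-\zeta D_\star)$. By Eq. (6),
$$\sum_{t\ge0}A_t\zeta^t=(1-\zeta D_\star)^{-1}J(\zeta)^{-1}.$$

On $|\zeta|\le1/\theta_1$ we have $J(\zeta)=1+O(\hbar)$. Cauchy's estimates give $J(\zeta)^{-1}=1+\sum_{m\ge1}Z_m\zeta^m$, with $\|Z_m\|\le C\hbar\theta_1^m$. Comparing coefficients yields Eq. (1), with
$$\epsilon_\star=\sum_{m\ge1}D_\star^{-m}Z_m,\qquad \epsilon_t=-\sum_{m>t}D_\star^{-m}Z_m .$$
The stated bounds follow once $(1+C\hbar)\theta_1\le\theta$. Equation (1) then gives $\|A_t^{\pm1}\|\le2(1+C\hbar)^t$. Finally, $D_T-D_\star=Z_TA_{T-1}^{-1}$, which proves Eq. (17). ∎

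By Eq. (17), $D_\star$ is unique and does not depend on $\theta$.

### B. Heisenberg time dynamics

**Corollary.** *For large even $N$ and all $t\ge T\ge1$,*
$$\|A_t-D_T^{\,t-T}A_T\|\le C\,\hbar t\,e^{C\hbar t}\,\theta^T.\tag{18}$$

*Proof.* For $m\ge T$, the difference $A_{m+1}-D_TA_m=(D_{m+1}-D_T)A_m$ has norm at most $C\hbar\theta^Te^{C\hbar m}$. Sum these errors using $\|D_T\|\le1+C\hbar$. ∎

For $t\le\tau N$, accuracy $\delta$ therefore requires only
$$T=\frac{\log(1/\delta)}{\log(1/\theta)}+O_\tau(1),$$
independently of $\hbar$. When $d=1$, this covers any fixed multiple of the Heisenberg time $N$.

To estimate the cost, count arithmetic operations and evaluations of elementary functions, $W_j$, $\nabla W_j$ and $W_j''$. The paths in one matrix element of $A_T$ are labelled by $\nu\in\mathbb Z^n/H^0\mathbb Z^n$, where $H^0$ is Eq. (4) with $B_j=S_j$. There are at most $e^{CT}$ of them.

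Each path solves $\nabla\Phi(u)=\nu$. It is the fixed point of $u_j\mapsto u_j-\tau_0\sigma_j(\partial_j\Phi-\nu_j)$. For small $\tau_0$, the inequality after Eq. (4) makes this map a contraction with ratio independent of $T$. The total cost is thus
$$O\big(N^{2d}\delta^{-C}\log^C(N/\delta)+N^{3d}\log t\big).$$
Taking $T=O(\log(N/\delta))$ in Eq. (18) keeps the cost polynomial for $t\le\tau N\log N$.

We can also find the leading correction to the quantum map.

**Theorem 3.** *There are continuous real functions $c_T$ and $c$ on phase space, with $c_T\to c$ uniformly, such that as $N\to\infty$ at fixed $T$,*
$$D_T=(1+i\hbar\hat c_T)U+o(\hbar),\qquad D_\star=(1+i\hbar\hat c)U+o(\hbar).$$
*Consequently, $\sup_{t\le\tau N}\|A_t^\dagger A_t-1\|\to0$ for every $\tau$.*

*Proof.* In the variable $y-u$, Eq. (12) is a stationary phase integral with real phase, real amplitude and one nondegenerate critical point. Hence $F_t=1+i\hbar\Gamma_t+O(\hbar^2)$, with all $y$-derivatives, and $\Gamma_t$ is real [13].

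Equation (3) gives $A_t=(1+i\hbar\hat\Gamma_t+o(\hbar))U^t$. Egorov's theorem then gives the formula for $D_T$, with $c_T=\Gamma_T-\Gamma_{T-1}\circ f^{-1}$.

Dividing Eq. (17) by $\hbar$ and letting $N\to\infty$ shows that $\sup|c_T-c_{T'}|\le C\theta^T$ for $T'>T$. So $c_T$ has a uniform limit $c$. Letting $T\to\infty$ after $N\to\infty$ gives the formula for $D_\star$. Thus $D_\star^\dagger D_\star=1+o(\hbar)$, and Eq. (1) gives the last assertion. ∎

## IV. An analytic test

We take the map studied numerically in Ref. [2]:
$$W_0=\frac{q^2}2+\frac K{(2\pi)^2}\sin2\pi q,\qquad W_1=\frac{p^2}2,\qquad 0<|K|<1 .$$
It has a fixed point $(q_*,0)$, where $q_*=-\frac K{2\pi}\cos2\pi q_*$. Let $B,w_3,w_4$ be the second, third and fourth derivatives of $W_0$ there. Since $|q_*|<1/4$ and $Kq_*<0$, we have $w_3\ne0$ and $w_4<0$. The stable multiplier $\mu\in(0,1)$ solves $\mu+\mu^{-1}=2+B$.

**Theorem 4.** *For this map, there is $c_0>0$ such that for all large $T$,*
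$$\lim_{N\to\infty}\frac{\|D_\star-U\|}{\hbar}>0,\qquad \lim_{N\to\infty}\frac{\|D_T-D_\star\|}{\hbar}\ge c_0\,\mu^T .$$

*Proof.* By Theorem 3, the limits are $\sup|c|$ and $\sup|c_T-c|$. We evaluate both functions at the fixed point.

On the position sites, $H^{-1}$ is the inverse of the tridiagonal matrix with entries $(-1,2+B,-1)$. For $1\le j\le k\le t-1$, it equals
$$G_{jk}=g_0\,\mu^{k-j}\frac{(1-\mu^{2j})(1-\mu^{2(t-k)})}{1-\mu^{2t}},\qquad g_0=\frac1{\mu^{-1}-\mu}.$$
Expand Eq. (12) to second order in $\eta$ and use Wick's rule with $\langle x_jx_k\rangle=-iG_{jk}$. The result is minus the usual first correction to stationary phase:
$$\Gamma_t=\frac{w_4}8\sum_jG_{jj}^2-\frac{w_3^2}{12}\sum_{j,k}G_{jk}^3-\frac{w_3^2}8\sum_{j,k}G_{jj}G_{jk}G_{kk}.$$
The first two sums are geometric. Each is an affine function of $t$ with positive slope, up to $O(t^2\mu^{2t})$.

For the third, $h_j=\sum_kG_{jk}G_{kk}$ solves $(2+B)h_j-h_{j-1}-h_{j+1}=G_{jj}$ with $h_0=h_t=0$. Up to $O(\mu^{2t})$,
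$$\frac{h_j}{g_0}=\frac1B+\frac{\mu^{2j}+\mu^{2(t-j)}}{B(3+B)}-\rho\,\frac{\mu^j+\mu^{t-j}}{1+\mu^t},\qquad \rho=\frac{4+B}{B(3+B)},$$
$$\sum_j\frac{\mu^jG_{jj}}{g_0}=\rho'-\frac{1+\mu}{1-\mu}\,\mu^t,\qquad \rho'=\frac\mu{1-\mu}-\frac{\mu^3}{1-\mu^3}>0 .$$
It follows that
$$\sum_jG_{jj}h_j=\frac{g_0^2}Bt+\text{const}+2g_0^2\rho\Big(\rho'+\frac{1+\mu}{1-\mu}\Big)\mu^t+O(t^2\mu^{2t}).$$
Therefore $\Gamma_t=c_*t+\text{const}-c'\mu^t+O(t^2\mu^{2t})$, with $c_*<0$ and $c'>0$. At the fixed point $c_T=\Gamma_T-\Gamma_{T-1}$, so $c=c_*\neq0$ and $c_T-c\sim c'(1-\mu)\mu^{T-1}$. ∎

In this example $A_1=U$. The effective propagator thus differs from both the quantum and the one-step semiclassical matrices at exact order $\hbar$.

As $K\to0$, both $\mu$ and $e^{-\lambda}$ tend to $(3-\sqrt5)/2$. Theorem 2 would therefore be false if $\lambda$ were replaced by any fixed multiple of $\lambda$ greater than one. The steeper slope fitted in Ref. [2] concerns $2\le T\le6$ at $N=64$, in a different norm and basis, and does not conflict with this asymptotic statement.

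## V. Conclusion

For convex kicked maps, the full sum over classical paths loses its memory at the classical expansion rate, and its departure from multiplicativity is of order $\hbar$. This establishes the factorization proposed in Ref. [2] at all times and in every dimension, with an optimal exponent. With one degree of freedom, it also proves that the semiclassical dynamics is computable in polynomial time, and asymptotically unitary, through the Heisenberg time.

Some questions remain open. For $d\ge2$ the factorization holds at the Heisenberg time $N^d$, but Eq. (18) does not give a polynomial algorithm there. We have neither used nor proved the $O(\sqrt\hbar)$ Hilbert–Schmidt estimates at the Heisenberg time in Ref. [2], which assume that errors add incoherently. We expect the eigenvalues of $D_\star$ to be the outer resonances of Ref. [6], but have not shown this. Caustics, discontinuities and mixed phase space lie outside our hypotheses.
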